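\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,top=3cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hypo}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\MBC}{\textbf{(MBC)}}
\newcommand{\CLBC}{\textbf{(CLBC)}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Exact rates for degenerate kinetic equations]{Exact Convergence Rates for Degenerate Linear Kinetic Equations with Non-Isothermal Boundary Conditions}
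\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the degenerate linear Boltzmann equation in a bounded domain of $\R^d$, $d\ge2$, with Maxwell or Cercignani--Lampis reflection at a wall of variable temperature. Uniform convergence in $L^1$ is exponential if and only if the collision frequency $\sigma$ is bounded away from zero, and no weight is then needed. For every other bounded $\sigma$ and every $p\in(0,d)$, we find an asymptotic equivalent, constant included, of the optimal rate for data of zero mass with a moment $|v|^{-p}$. Its order is $t^{-p}\sup_I|I|^pe^{-t\bar\sigma_I}$, where $I$ ranges over the segments of the domain and $\bar\sigma_I$ is the mean of $\sigma$ on $I$. We give the corresponding equivalent for the distance to the steady state, and the optimal integrability of that state at small speeds. We also reach the endpoint $t^{-d}$, which removes the logarithmic loss in the known results for the collisionless gas in a general domain.
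\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set of class $C^2$, with outward unit normal $n_x$. Put $G=\Omega\times\R^d$ and $\Sigma_\pm=\{(x,v)\in\pO\times\R^d:\pm v\cdot n_x>0\}$, and write $\gamma_\pm$ for the traces on $\Sigma_\pm$. We are interested in the large-time behavior in $L^1(G)$ of
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\partial_tf+v\cdot\nabla_xf=\CC_+f-\sigma(x)f&\text{in }\R_+\times G,\\
\gamma_-f=K\gamma_+f&\text{on }\R_+\times\Sigma_-.
\end{array}\right.
\end{equation}
This is the problem studied by Bernou in \cite{B23}. Its semigroup is denoted by $(S_t)_{t\ge0}$.

\subsection{The collision operator}
The gain term and the collision frequency come from a kernel $k\ge0$:
\[
\CC_+f(x,v)=\int_{\R^d}k(x,v',v)f(x,v')\,\d v',\qquad\sigma(x)=\int_{\R^d}k(x,v,v')\,\d v'.
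\]
As in \cite{B23}, the second integral is assumed not to depend on $v$. It may vanish on any subset of $\Omega$.

\subsection{Boundary conditions}
With $\eta_xv=v-2(v\cdot n_x)n_x$, the boundary operator is
\[
K\phi(x,v)=(1-\beta(x))\phi(x,\eta_xv)+\beta(x)\int_{u\cdot n_x>0}R(u\to v;x)\phi(x,u)|u\cdot n_x|\,\d u,
\]
where $\int_{v\cdot n_x<0}R(u\to v;x)|v\cdot n_x|\,\d v=1$. Two choices are considered.
\begin{itemize}
\item \textbf{The Cercignani--Lampis condition \CLBC.} Here $\beta\equiv1$ and
\[
R=\frac{\exp\Big(-\frac{|v_\perp|^2+(1-r_\perp)|u_\perp|^2}{2\theta r_\perp}-\frac{|v_\parallel-(1-r_\parallel)u_\parallel|^2}{2\theta r_\parallel(2-r_\parallel)}\Big)}{\theta r_\perp\,(2\pi\theta r_\parallel(2-r_\parallel))^{(d-1)/2}}\;I_0\Big(\frac{\sqrt{1-r_\perp}\,|u_\perp||v_\perp|}{\theta r_\perp}\Big).
\]
The subscripts denote normal and tangential components, $\theta=\theta(x)$ is the wall temperature, and $I_0(y)=\frac1\pi\int_0^\pi e^{y\cos\phi}\d\phi$. For the normalization, see \cite[Lemma 10]{Chen}.
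\item \textbf{The Maxwell condition \MBC.} Here $R(u\to v;x)=M(x,v)$ does not depend on $u$. Examples are the wall Maxwellians and the $\kappa$-distributions at temperature $\theta(x)$.
\end{itemize}

\subsection{Assumptions and main results}
The next two hypotheses hold throughout. All coefficients are Borel functions.

\begin{hypo}\label{h:wall}
In case \CLBC, $(r_\perp,r_\parallel)\in(0,1]\times(0,2)$, and $\theta$ and $1/\theta$ are bounded. In case \MBC, $0<\beta_0\le\beta\le1$, and $M$ is bounded and has a positive infimum on each compact subset of $\Sigma_-$.
\end{hypo}

\begin{hypo}\label{h:k}
The functions $k$ and $\sigma$ are bounded.
\end{hypo}

The continuity and moment assumptions of \cite{B23} are not needed. We write $\|\cdot\|$ for the norm of $L^1(G)$, $\langle f\rangle=\int_Gf$, and $\sigma_0=\essinf\sigma$. For $p\ge0$ we set $m_p(v)=\max(1,|v|^{-p})$ and $\|f\|_{m_p}=\|m_pf\|$, with corresponding space $L^1_{m_p}$. The optimal rate for the difference of two solutions of equal mass is
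\[
E_p(t)=\sup\big\{\|S_tg\|:\ \langle g\rangle=0,\ \|g\|_{m_p}\le1\big\}.
\]

Let $(X_s)_{s\ge0}$ be the billiard trajectory issued from $(x,v)$, and define
\begin{equation}\label{eq:alpha}
\alpha_t(x,v)=\exp\Big(-\int_0^t\sigma(X_s)\,\d s\Big)\prod_{0<s\le t,\ X_s\in\pO}(1-\beta(X_s)),\qquad\Phi_p(t)=\esssup_G\frac{\alpha_t}{m_p}.
\end{equation}
Let $(U_t)$ be the semigroup obtained by deleting $\CC_+$ and $R$ from \eqref{eq:main}. It transports mass along billiard trajectories with the attenuation $\alpha_t$, so $\langle U_tf\rangle=\int_G\alpha_tf$. Finally, for segments $[a,b]\subset\Omega$, put
\[
\bar\sigma(a,b)=\int_0^1\sigma(a+s(b-a))\,\d s,\qquad\Psi_p(t)=\esssup_{(a,b):\,[a,b]\subset\Omega}|b-a|^p\,e^{-t\bar\sigma(a,b)}.
\]

\begin{thm}\label{thm:1}
Under Hypotheses \ref{h:wall} and \ref{h:k}, the following statements hold.
\begin{enumerate}[i.]
\item If $\sigma_0>0$, there are $C,\kappa>0$ such that $E_0(t)\le Ce^{-\kappa t}$.
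\item If $\sigma_0=0$ and $p\in(0,d)$, then, as $t\to\infty$,
\[
E_p(t)\sim2\,\Phi_p(t)\asymp t^{-p}\Psi_p(t),
\]
and this decay is slower than any exponential. If $\beta\equiv1$, then $E_p(t)\sim2t^{-p}\Psi_p(t)$.
\item In all cases $E_d(t)\le C(1+t)^{-d}$. If $\sigma$ vanishes on a ball, then $E_d(t)\asymp t^{-d}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:2}
Under Hypotheses \ref{h:wall} and \ref{h:k}, there is a unique invariant probability density $f_\infty$, and $S_tf\to\Pi f:=\langle f\rangle f_\infty$ for all $f\in L^1(G)$. Set
\[
D_p(t)=\sup_{\|f\|_{m_p}\le1}\|S_tf-\Pi f\|,\qquad\Xi(t)=\langle U_tf_\infty\rangle.
\]
\begin{enumerate}[i.]
\item If $\sigma_0>0$, then $D_0(t)\le Ce^{-\kappa t}$.
\item If $\sigma_0=0$ and $p\in(0,d)$, then $D_p(t)\sim2\max(\Phi_p(t),\Xi(t))$. If also $f_\infty\in L^1_{m_p}$, then $D_p(t)\sim2\Phi_p(t)$.
\item Suppose that $k=0$ or that $f_\infty$ is bounded. Then $D_d(t)\le C(1+t)^{-d}$. For $f\in L^1\cap L^\infty$ and $g=f-\Pi f$,
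\[
\|S_tg-(I-\Pi)U_tg\|=o(t^{-d}),\qquad\|S_tg\|=\|U_tg\|+|\langle U_tg\rangle|+o(t^{-d}).
\]
\end{enumerate}
\end{thm}

The last theorem estimates $f_\infty$ and $\Xi$. Its third part uses a domination condition, which the linear BGK model satisfies for all the physical wall laws named above.

\begin{hypo}\label{h:dom}
We have $k(x,v,v')\le\sigma(x)\NN(|v'|)$. In case \CLBC, $\NN(s)=Ce^{-as}$ for some $a>0$. In case \MBC, $\NN(|\cdot|)\in L^1\cap L^\infty(\R^d)$ and $M(x,v)$ depends on $v$ only through $|v|$.
\end{hypo}

\begin{thm}\label{thm:3}
Under Hypotheses \ref{h:wall} and \ref{h:k}, the following statements hold.
\begin{enumerate}
\item We have $\Xi(t)\le C(1+t)^{1-d}$, and $f_\infty\in L^1_{m_p}$ for all $p<d-1$.
\item For every domain and every wall law, there is a kernel $k$, supported in $\{|v'|\le1\}$, such that $f_\infty\notin L^1_{m_p}$ for all $p>d-1$. For this kernel, every probability density $f\in L^1_{m_d}$ satisfies
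\[
\|S_tf-f_\infty\|\ge c\,t^{1-d}(\log t)^{-2d}\quad\text{for large }t.
\]
\item Under Hypothesis \ref{h:dom}, $f_\infty\in L^1_{m_p}$ for all $p<d$. If also $\beta\equiv1$, then $f_\infty\in L^\infty(G)$.
\end{enumerate}
\end{thm}

\begin{rmk}[About the weights]
The weight of order $p$ in \cite{B23} is comparable to $m_p(v)+|v|^{2\delta p}$ for some $\delta>0$. Our upper bounds therefore hold for that weight. So do our lower bounds, up to a constant, since they use data with bounded velocities.
\end{rmk}

\begin{rmk}[About the integrability of the steady state]
It is stated in \cite[Theorem 3.i]{B23} that $f_\infty$ has moments $|v|^{-p}$ for all $p<d$. The kernel in Theorem \ref{thm:3}(2) satisfies the hypotheses of that paper, so the statement requires a further assumption. The Lyapunov inequality proved there dissipates only weights of order less than $d-1$. Theorem \ref{thm:3}(3) recovers the statement under Hypothesis \ref{h:dom}.
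\end{rmk}

\subsection{Context, previous results and motivations}
The closest earlier work is \cite{B23}. For $d\in\{2,3\}$ and $0<p<d$, and with the weights just described, its Theorem 2 gives the upper bound $Ct^{-p}$, and an exponential bound when $\sigma_0>0$. Its Theorem 4 gives lower bounds, assuming that $f_\infty$ is bounded. They match the polynomial upper bound only when $\sigma$ vanishes on a ball, and are exponentially small otherwise. The question of unweighted exponential convergence is raised in its Remark 9.

For the collisionless gas, Aoki and Golse \cite{AG} identified slow particles as the obstruction to fast convergence. Kuo, Liu and Tsai \cite{KLT} proved the rate $t^{-d}$ under spherical symmetry of the domain. In general domains, Bernou and Fournier \cite{BF} obtained $t^{-d}\log^2t$ for bounded data at constant temperature. Bernou \cite{B20,B22} treated variable temperatures and \CLBC, also with a small loss. See \cite{JK} for pointwise estimates, and \cite{LM} for a Tauberian approach using the weights $m_p$.

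For degenerate collisions, averages of $\sigma$ along trajectories govern exponential decay in the works of Bernard and Salvarani \cite{BS}, Han-Kwan and L\'eautaud \cite{HL}, Evans and Moyano \cite{EM}, and Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM}. For the nonlinear Boltzmann equation, non-isothermal steady states are constructed in \cite{EGKM,Chen} for small temperature variations, and in \cite{Med} close to the hydrodynamic regime.

\subsection{Contributions}
Theorems \ref{thm:1} and \ref{thm:2} replace the polynomial bounds of \cite{B23} by asymptotic equivalents. They hold for every $\sigma$ with $\sigma_0=0$, in every dimension $d\ge2$, and with no assumption on $f_\infty$. They also settle the question of unweighted exponential convergence and add the endpoint $p=d$. For $k=0$, Theorem \ref{thm:2}.iii gives the rate $t^{-d}$ in any domain, together with the leading term.

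Two points are left open. We do not identify the best $\kappa$ when $\sigma_0>0$. Also, when collisions and a specular component are both present, we do not prove that $f_\infty$ is bounded. In that case Hypothesis \ref{h:dom} gives the equivalent of $D_p$ for all $p<d$, but not the bound on $D_d$.

\subsection{Strategy and plan of the paper}
Section \ref{sec:app} contains examples, and Section \ref{sec:setting} sets up the particle process. In Section \ref{sec:slow} we estimate the production of slow particles. The key fact is that $\Psi_p$ is log-convex, so that $t^{-p}\Psi_p(t)$ behaves well under convolution however irregular $\sigma$ is.

Section \ref{sec:proofs} combines these estimates with a Doeblin--Harris condition. Such conditions are used in \cite{B20,B22,B23,CM} together with a Lyapunov function. We use instead a convolution inequality for $\|S_tg\|$, whose kernel has total mass less than one. The idea that the tail of a return time gives the leading term of convergence comes from renewal theory \cite{Sarig,Gouezel,Isola}, although no theorem of that theory is used here. Section \ref{sec:steady} proves Theorem \ref{thm:3}.

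\subsection{Notations}
The constants $C,c>0$ may change from line to line. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $c\le a/b\le C$. The diameter of $\Omega$ is $d_\Omega$, the surface measure on $\pO$ is $\d\zeta$, and $\sigma_\infty=\sup\sigma$. For $r\in(0,1]$, $\chi_r$ is the indicator of $\{|v|<r\}$. Multiplication by $\chi_r$ commutes with $U_t$. In case \CLBC\ we set $\beta_0=1$.

\section{Applications}\label{sec:app}

\subsection{Degenerate relaxation}
Table \ref{tab} lists consequences of Theorem \ref{thm:1}. For $k=\sigma(x)M_1(v')$, with $M_1$ the standard Maxwellian, the same rates hold for $D_p$ under any of the physical wall laws, by Theorems \ref{thm:2} and \ref{thm:3}(3). In the last three lines, the polynomial bound of \cite{B23} is $t^{-p}$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Collision frequency&Order of $E_p(t)$, $0<p<d$\\
\hline
$\sigma=0$ on a ball&$t^{-p}$\\
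$\sigma\asymp|x-x_0|^a$, $x_0\in\Omega$&$t^{-p(1+1/a)}$\\
$\sigma\asymp\operatorname{dist}(x,S)^a$, $S\subset\Omega$ a sphere&$t^{-p(1+1/(2a))}$\\
$\sigma=1/\log(e+|x-x_0|^{-1})$, $x_0\in\Omega$&$\exp(-(2+o(1))\sqrt{pt}\,)$\\
\hline
\end{tabular}
\medskip
\caption{Optimal rates for some degenerate frequencies ($a>0$).}\label{tab}
\end{table}

Indeed, in these three lines the infimum of $\bar\sigma$ over segments of small length $\ell$ is respectively $\asymp\ell^a$, $\asymp\ell^{2a}$ and $\sim1/\log(1/\ell)$. It remains to maximize $\ell^pe^{-t\bar\sigma}$ over $\ell$.

\subsection{Explicit constants}
Let $k=0$ and $\beta\equiv1$, and let $\ell_\Omega$ be the supremum of the lengths of the segments in $\Omega$. Then $E_p(t)\sim2(\ell_\Omega/t)^p$ for $0<p<d$, whatever the temperature and the accommodation coefficients.

Next take $k=\sigma(x)M_1(v')$ and pure diffuse reflection at temperature $1$, so that $f_\infty=M_1/|\Omega|$. Let $f$ be a bounded probability density that vanishes for small $|v|$. Theorem \ref{thm:2}.iii and the substitution $(a,b)=(x,x+tv)$ give
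\[
\lim_{t\to\infty}t^d\|S_tf-f_\infty\|=\frac{2}{(2\pi)^{d/2}|\Omega|}\,\big|\{(a,b):[a,b]\subset\Omega,\ \bar\sigma(a,b)=0\}\big|.
\]
If $\{\sigma=0\}$ is a convex set $Z$, the last factor is $|Z|^2$.

\section{Setting, well-posedness and control of the flux}\label{sec:setting}

\subsection{Associated process}
Let $\sigma_n(x)$ be the mean of $\sigma$ on $B(x,1/n)\cap\Omega$. We replace $\sigma$ by $\limsup_n\sigma_n$. This changes $\sigma$ on a null set, where we take $k(x,v,\cdot)$ constant on the unit ball and zero outside. Now $\sigma\ge\sigma_0$ everywhere, and
\begin{equation}\label{eq:every}
|b-a|^pe^{-t\bar\sigma(a,b)}\le\Psi_p(t)\quad\text{whenever the open segment from $a$ to $b$ lies in }\Omega.
\end{equation}
To see this, read \eqref{eq:every} as a lower bound on $\bar\sigma(a,b)$, valid for almost every pair. Averaging over translations gives the same bound for $\sigma_n$. By continuity, it then holds for any given $[a,b]\subset\Omega$ once $n$ is large. The reverse Fatou lemma transfers it to $\limsup_n\sigma_n$. Endpoints on $\pO$ are reached by approximation.

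Define a Markov process $Z_t$ with values in $G\cup\Sigma_-$, as is done for $k=0$ in \cite{BF}. The particle moves in straight lines between \emph{events}, which are of two kinds.
\begin{itemize}
\item \emph{Collisions.} At each ring of a Poisson clock of rate $\sigma_\infty$, with probability $\sigma(x)/\sigma_\infty$, the velocity is redrawn with density $k(x,v,\cdot)/\sigma(x)$.
\item \emph{Hits.} On reaching the wall at $x$ with velocity $u$, the particle is reflected specularly with probability $1-\beta(x)$. Otherwise the hit is \emph{diffuse}, and the new velocity has law $R(u\to v;x)|v\cdot n_x|\,\d v$.
\end{itemize}
Tangential hits are declared diffuse, here and in \eqref{eq:alpha}. They have probability zero when $Z_0$ has a density. A \emph{renewal} is a collision or a diffuse hit. Thus $\alpha_t(z)$ is the probability, starting from $z$, that no renewal occurs in $(0,t]$.

Lemma \ref{lem:flux} shows that events do not accumulate. Expanding the law of $Z_t$ according to the number of events gives the iterated Duhamel series for \eqref{eq:main}. So if $Z_0$ has density $f$, then $Z_t$ has a density $S_tf$, which is the minimal non-negative solution. Since no mass is lost, it equals every non-negative solution that conserves mass. In particular $(S_t)$ is the stochastic semigroup of \cite{B23}, and $0\le U_t\le S_t$.

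\subsection{Control of the flux}
Put
\[
\mathcal G_x=\{w:|w|\le3,\ w\cdot n_x\le-1\},\qquad\pi(x,u)=\int_{\mathcal G_x}R(u\to w;x)|w\cdot n_x|\,\d w.
\]

\begin{lemma}\label{lem:wall}
\begin{enumerate}[(a)]
\item Given $\Lambda<\infty$ and a compact set $\mathcal K\subset\Sigma_-$, we have $R(u\to v;x)\ge c$ for $|u|\le\Lambda$ and $(x,v)\in\mathcal K$. In case \MBC\ one may take $\Lambda=\infty$.
\item For $|v|\le1$ and all $x,u$, we have $R(u\to v;x)\le C\pi(x,u)$.
\item In case \CLBC\ there are $\lambda_0,\lambda_1\in[0,1)$ and $\Lambda_0\ge3$ such that
\[
R(u\to v;x)\le Ce^{-c(|v|-\lambda_0|u|)_+^2},\qquad\int|v|R(u\to v;x)|v\cdot n_x|\,\d v\le\lambda_1|u|\ \text{ if }|u|\ge\Lambda_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Point (a), and point (b) in case \MBC, follow from Hypothesis \ref{h:wall}. In case \CLBC, write $R=C(x,u)e^{-Q_x(v)}e^{\xi\cdot v_\parallel}I_0(b|v_\perp|)$, where $\xi$ and $b\ge0$ do not depend on $v$, and $Q_x$ is uniformly bounded on $\{|v|\le3\}$. For $|v|\le1$, the set $\{w:|w_\parallel-v_\parallel|\le1,\ 1\le-w\cdot n_x\le2\}$ lies in $\mathcal G_x$. The mean of $e^{\xi\cdot w_\parallel}I_0(b|w_\perp|)$ on this set is at least its value at $v$, by Jensen's inequality and the monotonicity of $I_0$. This proves (b).

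The first bound in (c) follows from $I_0(y)\le e^{|y|}$, with $\lambda_0=\max(|1-r_\parallel|,\sqrt{1-r_\perp})$. Fix $\lambda_0<\lambda'<\lambda_1<1$. On $\{|v|>\lambda'|u|\}$ we have $R\le Ce^{-c|v|^2}$. The integral in (c) is therefore at most $\lambda'|u|+C$.
\end{proof}

\begin{lemma}\label{lem:flux}
Uniformly in the starting point $z$,
\begin{equation}\label{eq:flux}
\EE_z\sum_{\text{hits in }(0,1]}\pi(x,u)\le C,
\end{equation}
where $x$ and $u$ are the position and the incoming velocity at the hit. Hence the expected number of hits in $(0,1]$ with $|u|\le\Lambda$ is at most $C_\Lambda$, with $\Lambda=\infty$ allowed in case \MBC. Almost surely, events do not accumulate.
\end{lemma}

\begin{proof}
We first stop the process at the accumulation time of events, if there is one. By the uniform interior ball condition, there is $t_0>0$ such that $x+sw\in\Omega$ for all $x\in\pO$, $w\in\mathcal G_x$ and $0<s\le t_0$. So each hit is followed by a period of length $t_0$ without events, with conditional probability at least $\beta_0e^{-\sigma_\infty t_0}\pi(x,u)$. At most $1+1/t_0$ hits in $(0,1]$ have this property, which proves \eqref{eq:flux}. The second assertion follows from Lemma \ref{lem:wall}(a).

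A bounded time interval contains finitely many collisions, so the proof is complete in case \MBC. In case \CLBC, an accumulation would end with an infinite run of hits at incoming speeds above $\Lambda_0$. By Lemma \ref{lem:wall}(c), a run that starts at speed $s$ has more than $n$ hits with probability at most $\lambda_1^ns/\Lambda_0$.
\end{proof}

\section{Estimates on slow particles}\label{sec:slow}

Changing the speed does not change a billiard path. Therefore
\begin{equation}\label{eq:scaling}
\alpha_t(x,y/t)=P(x,y)\,e^{-tA(x,y)},
\end{equation}
where $A$ is the mean of $\sigma$, and $P\le1$ is the product of the factors $1-\beta$, along the path issued from $(x,y)$ during one unit of time.

\begin{lemma}\label{lem:alpha}
Let $p\ge0$.
\begin{enumerate}[(a)]
\item The function $\Psi_p$ is positive and non-increasing, and $\Psi_p(s)\Psi_p(t)\le\Psi_p(0)\Psi_p(s+t)$.
\item There is $\kappa_0>0$ such that, for all $t>0$ and all $(x,v)\in G\cup\Sigma_-$ with $v\ne0$,
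\[
\alpha_t(x,v)\le C_p\,e^{-\kappa_0t|v|}(t|v|)^{-p}\Psi_p(t).
\]
In particular $\alpha_t\le Ce^{-\kappa_0t|v|-\sigma_0t}$ and $P(x,y)\le Ce^{-\kappa_0|y|}$.
\item For $t\ge d_\Omega$ we have $t^{-p}\Psi_p(t)\le\Phi_p(t)\le Ct^{-p}\Psi_p(t)$. The first inequality is an equality if $\beta\equiv1$.
\item If $\sigma_0=0$, then $\Phi_p(t)^{1/t}\to1$ and $\Phi_p(t+1)/\Phi_p(t)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:every}, $\log\Psi_p$ is a supremum of non-increasing affine functions of $t$. It is thus convex, which gives (a).

For (b), we may assume that the path has finitely many reflections, say $n$. It consists of at most $n+1$ segments, with lengths $\ell_i>0$ adding up to $\ell=t|v|$. Let $\bar\sigma_i$ be the corresponding means of $\sigma$. By \eqref{eq:every} and the weighted arithmetic-geometric mean inequality,
\[
\alpha_t\le(1-\beta_0)^n\prod_i\big(e^{-t\bar\sigma_i}\big)^{\ell_i/\ell}\le(1-\beta_0)^n\Psi_p(t)\prod_i\ell_i^{-p\ell_i/\ell}\le(1-\beta_0)^n\Big(\frac{n+1}{\ell}\Big)^p\Psi_p(t).
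\]
Since $n+1\ge\ell/d_\Omega$, point (b) follows, and with it the upper bound in (c). For the lower bound, take $(x,v)=(a,(b-a)/t)$, so that $|v|\le1$. If $\beta\equiv1$, these are the only states with $\alpha_t\ne0$.

If $\sigma_0=0$, Lebesgue's differentiation theorem on lines gives segments with arbitrarily small $\bar\sigma$. Hence $\Psi_p(t)\ge c_\epsilon e^{-\epsilon t}$ for every $\epsilon>0$, and $\Phi_p(t)^{1/t}\to1$. For $\lambda\ge1$, \eqref{eq:scaling} gives $\alpha_{\lambda t}(x,v/\lambda)\ge\alpha_t(x,v)^\lambda$, whence $\Phi_p(\lambda t)\ge\lambda^{-p}\Phi_p(t)^\lambda$. Taking $\lambda=1+1/t$ completes the proof of (d).
\end{proof}

For integers $n\ge0$, let $F_r(n)$ be the norm of the positive operator $\chi_rU_n(S_1-U_1)$ on $L^1(G)$. It measures the slow particles that are renewed during one unit of time, and then not again during $n$ units.

\begin{lemma}\label{lem:F}
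For $0\le p<d$ and $r\in(0,1]$,
\begin{align}
F_r(n)&\le Ce^{-\sigma_0n}\min\big(r,(1+n)^{-1}\big)^d,\label{eq:F0}\\
F_r(n)&\le C_p\,\Psi_p(n)(1+n)^{-d}\min\big(1,r(1+n)\big)^{d-p}.\label{eq:Fp}
\end{align}
If $k=0$, then $F_1(n)\le C(1+n)^{-d-1}$. For any $k$ and any fixed $h\in L^1(G)$,
\begin{equation}\label{eq:strong}
\|\chi_1U_n(S_1-U_1)h\|=o(n^{-d}).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h$ is a probability density. Decomposing according to the last renewal in $(0,1]$, we bound $\|\chi_rU_n(S_1-U_1)h\|$ by the expected sum of $\chi_r\alpha_n$ over the states reached just after the renewals in $(0,1]$. Collisions produce velocities in $\d v$ at rate at most $(\sup k)\,\d v$. For hits we use Lemma \ref{lem:wall}(b) and \eqref{eq:flux}. With the probability density $\rho_h=\int_0^1\int S_sh\,\d v\,\d s$, we obtain the bound
\[
(\sup k)\int_{\{\sigma>0\}}\rho_h(x)\int_{|v|<r}\alpha_n(x,v)\,\d v\,\d x+C\sup_{x\in\pO}\int_{|v|<r,\ v\cdot n_x<0}|v|\,\alpha_n(x,v)\,\d v.
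\]
Lemma \ref{lem:alpha}(b) and the substitution $y=nv$ give \eqref{eq:F0} and \eqref{eq:Fp}; for $n=0$ use $\alpha_0\le1$. They also show that the second term is $O(n^{-d-1})$.

By \eqref{eq:scaling}, $n^d$ times the first term is at most $C\int_{\{\sigma>0\}}\rho_h\int Pe^{-nA}\,\d y\,\d x$. Lebesgue's theorem on lines shows that $A(x,y)>0$ for almost every $(x,y)$ with $\sigma(x)>0$. Dominated convergence gives \eqref{eq:strong}.
\end{proof}

We call a positive non-increasing sequence $(w_n)$ \emph{admissible} if $w_{n+1}/w_n\to1$, $F_1(n)=O(w_n)$, and
\begin{equation}\label{eq:adm}
\lim_{r\to0,\ J\to\infty}\ \limsup_{n\to\infty}\ \frac1{w_n}\sum_{J\le j<n}F_r(n-1-j)\,w_j=0.
\end{equation}
The first condition implies that $e^{-\epsilon n}=o(w_n)$ for every $\epsilon>0$.

\begin{lemma}\label{lem:adm}
The sequence $(1+n)^{-d}$ is admissible. If $\sigma_0=0$ and $0<p<d$, then $\Phi_p(n)$ is admissible and $F_1(n)=o(\Phi_p(n))$.
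\end{lemma}

\begin{proof}
By Lemmas \ref{lem:alpha} and \ref{lem:F}, only \eqref{eq:adm} has to be checked, and we may take $w_n=(1+n)^{-p}\Psi(n)$. Here $\Psi=\Psi_p$ in the second case, while $\Psi=1$ and $p=d$ in the first. In both cases $F_r\le\Psi\phi_r$, where $\phi_r(n)\le C(1+n)^{-d}$ and $\phi_r\to0$ pointwise as $r\to0$. Moreover $\Psi(n-1-j)\Psi(j)\le C\Psi(n)$. Splitting the sum at $j=n/2$, we get
\begin{align*}
\frac1{w_n}\sum_{J\le j<n}F_r(n-1-j)w_j&\le C\sum_{i\ge0}\phi_r(i)+C(1+n)^{p-d}\sum_{J\le j\le n/2}(1+j)^{-p}\\
&\le C\sum_{i\ge0}\phi_r(i)+C\sum_{j\ge J}(1+j)^{-d}.
\end{align*}
Both terms tend to zero because $d>1$.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proofs}

\subsection{Doeblin--Harris condition}
Lower bounds obtained from chains of chords go back to \cite{Evans} and are used in \cite{BF,B20,B22,B23}. We need a version that is uniform over arbitrarily large velocities.

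\begin{prop}\label{prop:doeblin}
There is a non-empty open set $\mathcal W\subset G$, depending only on $\Omega$, on which $|v|$ and $1/|v|$ are bounded, with the following property. Let $\nu$ be the uniform probability density on $\mathcal W$. For each $r\in(0,1]$ there are an integer $T\ge1$ and $c_r\in(0,1)$ such that
\begin{equation}\label{eq:doeblin}
S_Th\ge c_r\,\nu\int_{\{|v|\ge r\}}h\qquad\text{for all }h\ge0.
\end{equation}
\end{prop}

\begin{proof}
The Poisson clock is silent on $[0,T]$ with probability $e^{-\sigma_\infty T}$. So it suffices to treat the process without collisions, started at a speed $s_0\ge r$.

\medskip
\textbf{Step 1: a diffuse hit in bounded time.} We find an integer $L=L(r)$ such that, with probability at least $\beta_0/2$, a diffuse hit occurs before time $L$, and in case \CLBC\ has incoming speed at most $\Lambda_0$. In case \MBC, take $L>d_\Omega/r$.

In case \CLBC, let $s_i$ be the speed after the $i$-th hit, and $N=\min\{i\ge0:s_i\le\Lambda_0\}$. This index is finite, as seen in the proof of Lemma \ref{lem:flux}. The hit number $N+1$ has the required incoming speed and occurs by time $d_\Omega\sum_{i\le N}1/s_i$. On $\{i<N\}$, Jensen's inequality and Lemma \ref{lem:wall}(c) give, conditionally on the past,
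\[
\EE\Big[\frac1{1+s_{i+1}}\Big]\ge\frac1{1+\lambda_1s_i}\ge\frac1{1+s_i}+\frac{1-\lambda_1}{4s_i}.
\]
Summing over $i$ yields $\EE\sum_{i<N}1/s_i\le4/(1-\lambda_1)$.

At most one of the first $N$ hits emits a velocity in $\mathcal G_x$, since $\Lambda_0\ge3$. The expected sum of $\pi(x,u)$ over these hits is thus at most $1$. By Lemma \ref{lem:wall}(b), $\EE[s_N^{-1};\,N\ge1,\ s_N\le1]\le C$. Altogether $\EE\sum_{i\le N}1/s_i\le C+1/r$, and Markov's inequality provides $L$.

\medskip
\textbf{Step 2: chains of chords.} Say that $x,y\in\pO$ are \emph{linked} if the open segment between them lies in $\Omega$ and is transversal to $\pO$ at both ends. This relation is symmetric and open. Each $x$ is linked to some point, by Sard's theorem for the map $y\mapsto(y-x)/|y-x|$. The classes of points joined by finite chains of links are therefore open.

There is only one class. Otherwise $\pO$ splits into two non-empty disjoint compact sets $A_1,A_2$ with no link between them. Since $\Omega$ is connected, some point of $\Omega$ is equidistant from $A_1$ and $A_2$. The largest ball in $\Omega$ centered there is tangent to $\pO$ at a point of each set. These two points are linked, a contradiction.

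\medskip
\textbf{Step 3: spreading in space and time.} Fix $y_*\in\pO$. For $x\in\pO$, choose a chain $x=x_0,\dots,x_n=y_*$ with $n\ge1$. Choose compact neighborhoods $O_i$ of $x_i$ such that all pairs in $O_{i-1}\times O_i$ are linked. For fixed $y_{i-1}$, the substitution $v=(y_i-y_{i-1})/\tau_i$ gives
\[
\d v=\tau_i^{-d-1}|(y_i-y_{i-1})\cdot n_{y_i}|\,\d\zeta(y_i)\,\d\tau_i.
\]
Start from a hit as in Step 1, located in $O_0$. By Lemma \ref{lem:wall}(a), the positions $y_i$ and flight times $\tau_i$ of the next $n$ hits, all diffuse, have joint density at least $c$ on $\prod_i\big(O_i\times[\frac1{2n},L+2]\big)$. Integrate over the intermediate positions and over $\tau_1,\dots,\tau_{n-1}\in[\frac1{2n},\frac1n]$. The position and absolute time of the last hit then have density at least $c$ on $O_n\times[L+1,L+2]$, and its incoming speed is bounded.

Finitely many sets $O_0$ cover $\pO$. Let $O$ be an open neighborhood of $y_*$ contained in all the corresponding sets $O_n$. After shrinking $O$, we can choose an open ball $B$ of small velocities such that $\bar O\times\bar B\subset\Sigma_-$ and $y+sv\in\Omega$ for $(y,s,v)\in O\times(0,2]\times B$. The map $(y,s,v)\mapsto(y+sv,v)$ is injective with Jacobian $|v\cdot n_y|$. Let $\mathcal W$ be the image of $O\times(1,2)\times B$; it does not depend on $L$. One more emission shows that the law of $Z_{L+3}$ is bounded below by a positive multiple of $\nu$.
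\end{proof}

\subsection{A convolution inequality}
If $\langle h\rangle=0$, each of $h_+$ and $h_-$ has mass $\|h\|/2$. By \eqref{eq:doeblin}, both $S_Th_+$ and $S_Th_-$ dominate $c_r(\|h\|/2-\|\chi_rh\|)_+\,\nu$. Hence
\begin{equation}\label{eq:contract}
\|S_Th\|\le(1-c_r)\|h\|+2c_r\|\chi_rh\|.
\end{equation}
For $g$ with $\langle g\rangle=0$, we write from now on
\[
a_t=\|S_tg\|,\qquad b_t=\langle U_t|g|\rangle.
\]
Both are non-increasing, and $a_0=b_0$. The identity $S_n-U_n=\sum_{j<n}U_{n-1-j}(S_1-U_1)S_j$ gives
\begin{equation}\label{eq:tele}
\|\chi_r(S_n-U_n)g\|\le\sum_{j<n}\|\chi_rU_{n-1-j}(S_1-U_1)S_jg\|\le\sum_{j<n}F_r(n-1-j)\,a_j.
\end{equation}
Applying \eqref{eq:contract} to $S_ng$, we obtain
\begin{equation}\label{eq:conv}
a_{n+T}\le(1-c_r)a_n+2c_r\Big(b_n+\sum_{j<n}F_r(n-1-j)\,a_j\Big).
\end{equation}
The same factor $c_r$ multiplies the gain and the loss, so it does not matter that $c_r$ is small when $r$ is small.

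\begin{prop}\label{prop:upper}
Let $(w_n)$ be admissible. There is $C_w$ such that, if $\langle g\rangle=0$ and $b_n\le w_n$ for all $n$, then $a_n\le C_ww_n$ for all $n$. If $\sigma_0>0$, the same holds for $w_n=e^{-\kappa n}$ with $\kappa>0$ small enough.
\end{prop}

\begin{proof}
Choose $r$ and $J$ so that the sum in \eqref{eq:adm} is at most $w_n/8$ for large $n$. This fixes $T$ and $c_r$. Let $Q_n=\max_{j\le n}a_j/w_j$. The terms $j<J$ in \eqref{eq:conv} add up to $O(w_n)$, since $a_j\le w_0$ and $F_1(n)=O(w_n)$. So there is $n_0$, independent of $g$, such that for $n\ge n_0$
\[
a_{n+T}\le\big((1-\tfrac34c_r)Q_n+C\big)w_n\le\big((1-\tfrac12c_r)Q_n+C'\big)w_{n+T}.
\]
By induction, $Q_n\le\max(w_0/w_{n_0+T},\,2C'/c_r)$ for all $n$.

If $\sigma_0>0$, use \eqref{eq:F0} to choose $r$ with $\sum_iF_r(i)e^{\sigma_0(i+1)/2}\le1/8$. Then choose $\kappa\le\sigma_0/2$ with $(1-\frac34c_r)e^{\kappa T}\le1-\frac12c_r$. The same computation applies with $J=n_0=0$.
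\end{proof}

\subsection{The steady state}\label{ss:steady}
Since $b_n\le\Phi_d(n)\|g\|_{m_d}\le C(1+n)^{-d}\|g\|_{m_d}$, Proposition \ref{prop:upper} gives $E_d(t)\le C(1+t)^{-d}$. By density, $S_tg\to0$ for all $g\in L^1$ with $\langle g\rangle=0$.

By Lemma \ref{lem:alpha}(b), $\langle U_n\nu\rangle$ is exponentially small. So $g=S_1\nu-\nu$ satisfies
\[
b_n\le F_1(n)+Ce^{-\kappa_0n}+2\langle U_n\nu\rangle\le C(1+n)^{-d}.
\]
Thus $\sum_n\|S_{n+1}\nu-S_n\nu\|<\infty$, and $S_n\nu$ converges to a probability density $f_\infty=S_1f_\infty$. It follows that $S_nf\to\langle f\rangle f_\infty$ for all $f$. Taking $f=S_sf_\infty$, which is fixed by $S_1$, shows that $S_sf_\infty=f_\infty$. Existence, uniqueness and convergence in Theorem \ref{thm:2} are proved.

Invariance gives $U_nf_\infty-U_{n+1}f_\infty=U_n(S_1-U_1)f_\infty$, and $U_nf_\infty\to0$. Therefore
\begin{equation}\label{eq:Xi}
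0\le\Xi(n)-\Xi(n+1)\le F_1(n)+Ce^{-\kappa_0n},\qquad\|\chi_rf_\infty\|\le\sum_{n\ge0}F_r(n)\le Cr^{d-1}.
\end{equation}

\begin{lemma}\label{lem:adm2}
If $\sigma_0=0$ and $0<p<d$, then $w_n=\max(\Phi_p(n),\Xi(n))$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:Xi} and \eqref{eq:Fp}, $\Xi(i)-\Xi(i+1)\le C\Psi_p(i)(1+i)^{-d}=o(\Phi_p(i))$. Hence $w_{n+1}/w_n\to1$. By Lemma \ref{lem:alpha}(a),
\[
\sum_{j<n}F_r(n-1-j)\big(\Xi(j)-\Xi(n)\big)\le C\Psi_p(n)\sum_{j<n}(n-j)^{-d}\sum_{j\le i<n}(1+i)^{-d}.
\]
The inner sum is at most $C(1+j)^{1-d}$, and at most $C(n-j)n^{-d}$ when $j\ge n/2$. So the right side is $O(\Psi_p(n)n^{-d}\log n)=o(\Phi_p(n))$. The remaining part $\Xi(n)\sum_iF_r(i)$ is at most $Cr^{d-1}w_n$. Together with Lemma \ref{lem:adm}, this proves \eqref{eq:adm}.
\end{proof}

\subsection{The leading term}

\begin{prop}\label{prop:lead}
Let $(w_n)$ be admissible. Let $\mathcal F$ be a family of functions $g$ with $\langle g\rangle=0$ and $b_n\le w_n$ for all $n$. Assume that, for each fixed $j$,
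\begin{equation}\label{eq:family}
\sup_{g\in\mathcal F}\|\chi_1U_n(S_1-U_1)S_jg\|=o(w_n).
\end{equation}
Then for every $\epsilon>0$ there are integers $l,n_0$ such that, for all $g\in\mathcal F$ and $n\ge n_0$,
\begin{gather}
\|S_ng-(I-\Pi)U_ng\|\le2(b_{n-l}-b_n)+\epsilon w_n,\label{eq:profile}\\
2|\langle U_ng\rangle|-\epsilon w_n\le\|S_ng\|\le2b_{n-l}+\epsilon w_n.\label{eq:twosided}
\end{gather}
Condition \eqref{eq:family} holds automatically if $F_1(n)=o(w_n)$. By \eqref{eq:strong}, it also holds if $w_n=(1+n)^{-d}$ and $\mathcal F$ has one element.
\end{prop}

\begin{proof}
\textbf{Step 1: slow particles.} Let $h_t=S_tg-(I-\Pi)U_tg$, which has zero mass. Proposition \ref{prop:upper} gives $\|h_n\|\le(C_w+2)w_n$. In \eqref{eq:tele}, we bound the terms $j\ge J$ by \eqref{eq:adm} and the terms $j<J$ by \eqref{eq:family}. Since $h_n=(S_n-U_n)g+\langle U_ng\rangle f_\infty$, we can thus choose $r$ so that, for large $n$ and all $g\in\mathcal F$,
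\begin{equation}\label{eq:slowsmall}
\|\chi_r(S_n-U_n)g\|\le\epsilon w_n,\qquad\|\chi_rh_n\|\le\epsilon w_n.
\end{equation}

\textbf{Step 2: upper bounds.} Since $\Pi$ commutes with $S_s$,
\begin{equation}\label{eq:h}
h_{t+s}=S_sh_t+(I-\Pi)(S_s-U_s)U_tg.
\end{equation}
The operator $S_s-U_s$ is positive, so the last term has norm at most $2\langle(S_s-U_s)U_t|g|\rangle=2(b_t-b_{t+s})$. By \eqref{eq:contract} and \eqref{eq:slowsmall},
\[
\|h_{n+T}\|\le(1-c_r)\|h_n\|+2c_r\epsilon w_n+2(b_n-b_{n+T}).
\]
Iterate this $m$ times, where $(1-c_r)^m(C_w+2)\le\epsilon$, and put $l=mT$. We get
\[
\|h_n\|\le3\epsilon w_{n-l}+2(b_{n-l}-b_n).
\]
As $w_{n-l}\sim w_n$, this is \eqref{eq:profile} after renaming $\epsilon$. The upper bound in \eqref{eq:twosided} follows from $\|(I-\Pi)U_ng\|\le2b_n$.

\medskip
\textbf{Step 3: lower bound.} Since $S_ng$ has zero mass,
\[
\|S_ng\|\ge2|\langle\chi_rS_ng\rangle|\ge2|\langle U_ng\rangle|-2\|(1-\chi_r)U_ng\|-2\|\chi_r(S_n-U_n)g\|.
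\]
We conclude by \eqref{eq:slowsmall} and $\|(1-\chi_r)U_ng\|\le Ce^{-\kappa_0rn}w_0=o(w_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
The functions $E_p$ and $D_p$ are non-increasing, and the rates above satisfy $w_{n+1}\sim w_n$ or are exponential. It is therefore enough to consider integer times. Point i follows from Proposition \ref{prop:upper} and $b_n\le e^{-\sigma_0n}\|g\|$.

\medskip
\textbf{Step 1: point ii.} Apply Proposition \ref{prop:lead} with $w_n=\Phi_p(n)$ and $\mathcal F=\{g:\langle g\rangle=0,\ \|g\|_{m_p}\le1\}$. The upper bound in \eqref{eq:twosided} gives $\limsup E_p/\Phi_p\le2$.

For the converse, fix $\epsilon,r\in(0,1)$. The set $\{\alpha_n\ge(1-\epsilon)\Phi_p(n)m_p\}$ has positive measure. For large $n$ it lies in $\{|v|<r\}$, because $\alpha_n\le Ce^{-\kappa_0rn}$ elsewhere. A probability density $f_n\in L^1_{m_p}$ carried by this set satisfies
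\begin{equation}\label{eq:test}
\langle U_nf_n\rangle\ge(1-\epsilon)\Phi_p(n)\|f_n\|_{m_p},\qquad\|f_n\|_{m_p}\ge r^{-p}.
\end{equation}
In particular $\|f_n-\nu\|_{m_p}\le(1+Cr^p)\|f_n\|_{m_p}$. Apply the lower bound in \eqref{eq:twosided} to $(f_n-\nu)/\|f_n-\nu\|_{m_p}$. Since $\langle U_n\nu\rangle$ is exponentially small, we get
\[
\liminf_{n\to\infty}\frac{E_p(n)}{\Phi_p(n)}\ge\frac{2(1-\epsilon)}{1+Cr^p}-\epsilon.
\]
Let $\epsilon,r\to0$. The other claims in point ii are Lemma \ref{lem:alpha}(c) and (d).

\medskip
\textbf{Step 2: point iii.} The upper bound was proved in Subsection \ref{ss:steady}. Suppose that $\sigma=0$ on $B(x_0,2\delta)\subset\Omega$. Let $f$ be the uniform density on $B(x_0,\delta)\times\{\delta/(2t)<|v|<\delta/t\}$. Then $\|f-\nu\|_{m_d}\le Ct^d$ for $t\ge1$, and $S_tf=U_tf$ is carried by $\{|v|<\delta/t\}$. The mass of $S_t\nu$ on that set tends to zero, because $S_t\nu\to f_\infty$. Hence $\|S_t(f-\nu)\|\to2$, and $E_d(t)\ge ct^{-d}$.\qed

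\subsection{Proof of Theorem \ref{thm:2}}
Point i follows from $D_0\le2E_0$.

\medskip
\textbf{Step 1: point ii.} Let $w_n=\max(\Phi_p(n),\Xi(n))$. Splitting $f=f_+-f_-$ shows that non-negative $f$ suffice in the definition of $D_p$. For such $f$ with $\|f\|_{m_p}\le1$, the function $g=f-\Pi f$ satisfies
\[
b_n\le\int_G(\alpha_n+\Xi(n))f\le2w_n.
\]
By Lemma \ref{lem:adm2}, Proposition \ref{prop:lead} applies to the functions $g/2$. The ratio $(\alpha_n+\Xi(n))/m_p$ is at most $\Phi_p(n)+r^p\Xi(n)$ if $|v|<r$, and at most $Ce^{-\kappa_0rn}+\Xi(n)$ otherwise. Hence $b_n\le(1+o(1))w_n$ uniformly in $f$, and \eqref{eq:twosided} gives $\limsup D_p/w\le2$.

Now use the lower bound in \eqref{eq:twosided} twice. With $f=f_n/\|f_n\|_{m_p}$ from \eqref{eq:test}, it gives
\[
D_p(n)\ge2(1-\epsilon)\Phi_p(n)-2r^p\Xi(n)-o(w_n).
\]
With a fixed probability density carried by $\{|v|\ge1\}$, it gives $D_p(n)\ge2\Xi(n)-o(w_n)$. Thus $D_p\sim2w$. If $f_\infty\in L^1_{m_p}$, then $\Xi(t)\le\Phi_p(t)\|\chi_rf_\infty\|_{m_p}+Ce^{-\kappa_0rt}$ for every $r$, so $\Xi=o(\Phi_p)$.

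\medskip
\textbf{Step 2: point iii.} Let $\Upsilon(t)=\int_G\alpha_t$. By \eqref{eq:scaling}, $t^d\Upsilon(t)=\iint Pe^{-tA}$ has a finite limit. So $\Upsilon(n)=O(n^{-d})$ and $\Upsilon(n)-\Upsilon(n+1)=o(n^{-d})$. The same two bounds hold for $\Xi$. This is clear if $f_\infty$ is bounded, and follows from \eqref{eq:Xi} and Lemma \ref{lem:F} if $k=0$. Proposition \ref{prop:upper} now gives the bound on $D_d$.

For $f\in L^1\cap L^\infty$ and $g=f-\Pi f$, we have $b_n=O(n^{-d})$ and $b_n-b_{n+1}=o(n^{-d})$. Applying \eqref{eq:profile} to a multiple of $g$ yields $\|h_n\|=o(n^{-d})$. By \eqref{eq:h}, this extends to real times. Finally, the functions $U_tg$ and $\Pi U_tg$ are asymptotically carried by disjoint sets:
\[
\Big|\,\|(I-\Pi)U_tg\|-\|U_tg\|-|\langle U_tg\rangle|\,\Big|\le2\|(1-\chi_r)U_tg\|+2b_t\|\chi_rf_\infty\|.
\]
Multiply by $t^d$, let $t\to\infty$, and then let $r\to0$.\qed

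\section{Counter-example and bounds on the steady state}\label{sec:steady}

We prove Theorem \ref{thm:3}. Point (1) follows from \eqref{eq:Xi} and \eqref{eq:F0}.

For the process started from $f_\infty$, let $\mu$ be the mean measure of the states reached just after the renewals in $(0,1]$. By stationarity, renewals have intensity $\d s\otimes\mu$. The interior part of $\mu$ is $\CC_+f_\infty\,\d x\,\d v$. Decompose according to the last renewal before a time tending to infinity. This gives
\begin{equation}\label{eq:palm}
\Xi(t)=\int\Big(\int_t^\infty\alpha_s\,\d s\Big)\d\mu,\qquad\|\chi_rf_\infty\|=\int\chi_r\Big(\int_0^\infty\alpha_s\,\d s\Big)\d\mu.
\end{equation}
We write $\rho_\infty=\int f_\infty\,\d v$.

\subsection{Proof of point (2)}
Choose $(x_0,v_0)\in\mathcal W$. Recall that $\mathcal W$ does not depend on $k$. Set
\[
k(x,v,v')=\mathbf 1_{\{|v'|<e^{-1/|x-x_0|}\}},\qquad\text{so that}\quad\sigma(x)=|B(0,1)|\,e^{-d/|x-x_0|}.
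\]
By \eqref{eq:doeblin}, $\rho_\infty\ge c$ near $x_0$. Let $t$ be large and $L=\log t$, and consider
\[
\frac1L\le|x-x_0|\le\frac3{2L},\qquad|v|\le\frac1{4tL},\qquad t\le s\le2t.
\]
Then $|v|<e^{-1/|x-x_0|}$, so $\CC_+f_\infty(x,v)=\rho_\infty(x)\ge c$. Up to time $s$ the trajectory stays in $\bar B(x_0,2/L)$, where $\sigma\le C/t$ because $d\ge2$. So $\alpha_s(x,v)\ge c$, and \eqref{eq:palm} gives
\[
\Xi(t)\ge c\,L^{-d}(tL)^{-d}\,t=c\,t^{1-d}(\log t)^{-2d}.
\]
As $\Xi(t)\le Ct^{-p}\|f_\infty\|_{m_p}$, we have $f_\infty\notin L^1_{m_p}$ for $p>d-1$. Now fix $p\in(d-1,d)$, so that $\Phi_p=o(\Xi)$. For a probability density $f\in L^1_{m_d}$, we have $\langle U_tf\rangle=o(\Xi(t))$. Lemma \ref{lem:adm2} and \eqref{eq:twosided} then give $\|S_tf-f_\infty\|\ge(2-o(1))\,\Xi(t)$.\qed

\subsection{Proof of point (3)}
We integrate along characteristics and split the resulting operators into a small part and a smoothing part, in the spirit of \cite{Guo,EGKM}. Below, $\|\cdot\|_q$ denotes an $L^q$ norm.

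\medskip
\textbf{Step 1: approximation.} For $\delta\in(0,1]$, let $f^0=0$ and solve along characteristics
\[
(\delta+v\cdot\nabla_x+\sigma)f^{n+1}=\delta\nu+\CC_+f^n,\qquad\gamma_-f^{n+1}=K\gamma_+f^n.
\]
Then $f^n$ is the contribution to $\delta\int_0^\infty e^{-\delta t}S_t\nu\,\d t$ of the paths with fewer than $n$ events. It increases to this integral, which tends to $f_\infty$ as $\delta\to0$. It therefore suffices to bound $f=f^n$ uniformly in $n$ and $\delta$. We have $\|f\|\le1$. By Lemma \ref{lem:flux}, the total outgoing flux of $f$ at speeds at most $\Lambda$ is bounded by $C_\Lambda$, with $\Lambda=\infty$ allowed in case \MBC.

Let $\rho=1+\int f\,\d v$, and enlarge $\NN$ so that $\nu\le\NN$. For a unit vector $\omega$, let $y(x,\omega)$ be the first boundary point met from $x$ in the direction $-\omega$. Let $\XX\rho(x,\omega)$ be the integral of $\rho$ along $[y(x,\omega),x]$, and put $\TT\psi(x,\omega)=\psi(y(x,\omega),\omega)$. Since $f^{n-1}\le f^n$,
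\begin{equation}\label{eq:sub}
\gamma_-f\le K\gamma_+f,\qquad f(x,s\omega)\le\gamma_-f(y(x,\omega),s\omega)+Cs^{-1}\NN(s)\,\XX\rho(x,\omega).
\end{equation}
The second inequality also holds for $\gamma_+f$.

\medskip
\textbf{Step 2: integration over speeds.} Put $W=1$ in case \MBC\ and $W(s)=e^{a\lambda_0s}$ in case \CLBC. In the latter case, Lemma \ref{lem:wall}(c) gives $R(u\to v;x)\le Ce^{-a|v|}W(|u|)$. Define
\[
\psi_\pm(x,\omega)=\int_0^\infty\gamma_\pm f(x,s\omega)W(s)s^d\,\d s,\qquad\varphi_\pm(x,\omega)=\int_0^\infty\gamma_\pm f(x,s\omega)s^{d-1}\,\d s.
\]
A bar denotes the average in $\omega$ on a hemisphere, for the probability proportional to $|\omega\cdot n_x|\,\d\omega$. Norms of functions of $(x,\omega)$ refer to the product of $\d\zeta$ and this probability. The change of variables $\d x\,\d\omega=|\omega\cdot n_y|\,\d\zeta(y)\,\d\omega\,\d\ell$, with $\ell=|x-y|$, shows that $\TT$ is an isometry between the two boundary spaces. Specular reflection is an isometry as well.

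Set $j=\overline{\psi_+}$. From \eqref{eq:sub} and Hypothesis \ref{h:dom} we obtain
\begin{gather}
\psi_+\le\TT\psi_-+C\XX\rho,\qquad\varphi_+\le\TT\varphi_-+C\XX\rho,\qquad\rho\le1+\int_{\mathbb S^{d-1}}(\TT\varphi_-+C\XX\rho)\,\d\omega,\label{eq:in}\\
\varphi_-\le(1-\beta)\,\varphi_+\circ\eta+Cj,\qquad\psi_-\le\begin{cases}(1-\beta)\,\psi_+\circ\eta+\beta j&\text{in case \MBC},\\Cj&\text{in case \CLBC}.\end{cases}\label{eq:bd}
\end{gather}
The exact coefficient $\beta$ in front of $j$ comes from the isotropy and normalization of $M$. The same inequalities, read from $f^n$ to $f^{n+1}$, show that all these functions are bounded for each $n$. We may thus absorb terms freely.

We have $\|\rho\|_1\le C$, and also $\|j\|_1\le C$. In case \MBC\ the second bound is the flux estimate. In case \CLBC, $\gamma_-f\le Ce^{-a|v|}j$. By \eqref{eq:sub}, speeds above a large $\Lambda$ contribute at most $\frac12(\|j\|_1+\|\rho\|_1)$ to $\|j\|_1$, and the other speeds contribute at most $C_\Lambda$.

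Let $Hj=\overline{\TT j}$ and $\mathcal I\rho(x)=\int_\Omega\rho(y)|x-y|^{1-d}\,\d y$, so that $\int\XX\rho\,\d\omega\le\mathcal I\rho$. Since $\pO$ is $C^2$, the kernel of $H$ on $\pO$ is at most
\[
C|(x-y)\cdot n_x|\,|(x-y)\cdot n_y|\,|x-y|^{-d-1}\le C|x-y|^{3-d}.
\]
Both kernels are weakly singular. Splitting them near the diagonal and using Schur's test, we get, for $1\le q\le\infty$ and $\epsilon>0$,
\begin{equation}\label{eq:schur}
\|Hj\|_q\le\epsilon\|j\|_q+C_\epsilon\|j\|_1,\qquad\|\mathcal I\phi\|_q\le\epsilon\|\phi\|_q+C_\epsilon\|\phi\|_1.
\end{equation}

\medskip
\textbf{Step 3: the case $\beta\equiv1$.} By \eqref{eq:in} and \eqref{eq:bd}, $j\le CHj+C\mathcal I\rho$ and $\rho\le1+C\|j\|_\infty+C\mathcal I\rho$. With $q=\infty$, \eqref{eq:schur} gives first $\|j\|_\infty\le C+C\|\mathcal I\rho\|_\infty$, and then $\|\rho\|_\infty\le C$. Hence $\gamma_-f\le C$. The source term in the equation for $f$ is at most $C(\delta+\sigma)$, and the damping rate is $\delta+\sigma$. Integrating along characteristics gives $f\le C$. So $f_\infty$ is bounded, and it belongs to $L^1_{m_p}$ for $p<d$.

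\medskip
\textbf{Step 4: $L^q$ bounds in case \MBC.} Fix $2\le q<\infty$ and put $Y=1+\|\XX\rho\|_q$. We have
\[
j\le\overline{\TT((1-\beta)\psi_+\circ\eta)}+Hj+C\,\overline{\XX\rho}.
\]
Using \eqref{eq:schur} and $\|j\|_q\le\|\psi_+\|_q$, we get $\|j\|_q\le(1-\beta_0/2)\|\psi_+\|_q+CY$. Next, \eqref{eq:bd}, convexity and the pointwise inequality $j^q\le\overline{\psi_+^q}$ give
\[
\|\psi_-\|_q^q\le(1-\beta_0)\|\psi_+\|_q^q+\beta_0\|j\|_q^q.
\]
By Minkowski's inequality, $\|\psi_-\|_q\le\vartheta\|\psi_+\|_q+CY$, where $\vartheta^q=1-\beta_0+\beta_0(1-\beta_0/2)^q<1$. Since $\|\psi_+\|_q\le\|\psi_-\|_q+CY$, we conclude that $\|j\|_q\le\|\psi_+\|_q\le CY$. Then \eqref{eq:in} and \eqref{eq:bd} give $\|\varphi_-\|_q\le CY$, and in turn $\|\rho\|_q\le CY$.

On the other hand, H\"older's inequality along chords and the change of variables of Step 2 yield
\[
\|\XX\rho\|_q^q\le C\|\XX(\rho^{q/2})\|_2^2\le C\int_\Omega\rho^{q/2}\,\mathcal I(\rho^{q/2})\le\epsilon\|\rho\|_q^q+C_\epsilon\|\rho\|_{q/2}^q.
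\]
Interpolating $L^{q/2}$ between $L^1$ and $L^q$, we find $Y\le\epsilon\|\rho\|_q+C_\epsilon$ for every $\epsilon>0$. Thus $\|\rho\|_q\le C_q$. In the limit, $\rho_\infty\in L^q(\Omega)$ for all $q<\infty$.

\medskip
\textbf{Step 5: conclusion.} By Lemma \ref{lem:alpha}(b), $\int_0^\infty\alpha_s\,\d s\le C/|v|$. By Lemmas \ref{lem:wall}(b) and \ref{lem:flux}, the wall part of $\mu$ therefore contributes at most $Cr^d$ to the second formula in \eqref{eq:palm}. By Hypothesis \ref{h:dom}, the interior part contributes at most $C\int_\Omega\rho_\infty g_r$, where
\[
g_r(x)=\sigma(x)\int_{|v|<r}\int_0^\infty\alpha_s(x,v)\,\d s\,\d v\le Cr^{d-1}.
\]
The billiard flow is reversible and preserves Lebesgue measure, so
\[
\|g_r\|_1=\int_G\chi_r\int_0^\infty\sigma(X_s)\,\alpha_s\,\d s\,\d x\,\d v\le\int_G\chi_r=Cr^d.
\]
H\"older's inequality gives $\|\chi_rf_\infty\|\le C_q\,r^{d-1/q}$ for every finite $q\ge2$. Hence $f_\infty\in L^1_{m_p}$ for all $p<d$.\qed

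\end{document}
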